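\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\def\pa{\partial}
\def\les{\lesssim}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\scri{\mathscr{I}}
\def\fm{\mathfrak{m}}
\def\fg{\mathfrak{g}}
\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Optimal decay and failure of scattering for defocusing semilinear wave systems in $\mathbb{R}^{1+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal pointwise decay exponent for defocusing semilinear wave systems in $\R^{1+2}$ with homogeneous nonlinearity of degree $3<p<5$ and smooth compactly supported data. It equals $\frac{p-1}{8}$ for $p\le 2\sqrt5-1$, $\frac{p-3}{5-p}$ for $2\sqrt5-1\le p\le\frac{11}{3}$, and $\frac12$ for larger $p$. We also show that scattering in the energy space can fail for every $3<p<2\sqrt5-1$, although the nonlinearity is of short range. In our examples the nonlinearity is arbitrarily close to $|\phi|^{p-1}\phi$, uniformly on the unit sphere. The thresholds $\frac{11}{3}$ and $2\sqrt5-1$ of Wei and Yang are therefore exact for systems, and their conjecture of linear decay for all $p>3$ does not extend to systems.
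\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq}
\Box\phi=-\pa_t^2\phi+\Delta\phi=\nabla F(\phi),\qquad (\phi,\pa_t\phi)|_{t=0}\in C_c^\infty(\R^2),
\end{equation}
for $\phi:\R^{1+2}\to\R^m$. We call $F\in C^2(\R^m)$ a \emph{defocusing potential of order $p$} if it is positive away from the origin and homogeneous of degree $p+1$. The model case is the pure power $\nabla F(\phi)=|\phi|^{p-1}\phi$. Solutions are global and unique, and the basic question is whether they eventually behave like free waves. A free wave decays like $t^{-1/2}$, so the coefficient $|\phi|^{p-1}$ should be integrable in time when $p>3$. This is the short range regime.

For the scalar pure power, Ginibre and Velo \cite{GV} developed the scattering theory for $p>5$. Glassey and Pecher \cite{GP} obtained pointwise decay for $p>1+\sqrt8$ and energy scattering for $p>4.15$. Using new multipliers adapted to null hyperplanes, Wei and Yang \cite{WY} proved the linear rate $t^{-1/2}$ for $p>\frac{11}{3}$, the rate $t^{-\frac{p-1}{8}+}$ for smaller $p$, and energy scattering for $p>2\sqrt5-1$. They conjectured that the linear rate holds for all $p>3$, which would give scattering in the whole short range regime. Later work treats weaker weights \cite{LSW}, exterior domains \cite{Dai} and the Schwarzschild background \cite{MWY}. As far as we know, the two thresholds have not been lowered.

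The exponents $\frac{11}{3}$, $2\sqrt5-1$ and $\frac{p-1}{8}$ look like artefacts of the proof. We show that for \eqref{eq} all three are optimal. Put
\[
\beta_p=\min\Big\{\frac12,\ \max\Big\{\frac{p-1}{8},\ \frac{p-3}{5-p}\Big\}\Big\}.
\]
The two entries of the maximum agree at $p=2\sqrt5-1$, and $\beta_p<\frac12$ exactly when $p<\frac{11}{3}$. We first record what the argument of \cite{WY} gives for systems. Only the exponent $\frac{p-3}{5-p}$ is not stated there.

\begin{thm}\label{T1}
Let $3<p<5$ and let $F$ be a defocusing potential of order $p$. Every solution of \eqref{eq} satisfies $\|\phi(t)\|_{L^\infty}\les(1+t)^{-\beta}$ for all $\beta<\beta_p$, and also for $\beta=\frac12$ if $p>\frac{11}{3}$. If $p>2\sqrt5-1$, the solution scatters in the energy space.
\end{thm}

Our first main result is that the exponent $\beta_p$ cannot be improved.

\begin{thm}\label{T2}
Let $3<p<\frac{11}{3}$, $\beta>\beta_p$ and $\varepsilon>0$. There are an integer $m$, a defocusing potential $F$ of order $p$ on $\R^m$ with
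\begin{equation}\label{close}
\big|\nabla F(\xi)-|\xi|^{p-1}\xi\big|\le\varepsilon|\xi|^p\qquad\text{for all }\xi\in\R^m,
\end{equation}
and a solution of \eqref{eq} such that
\[
\limsup_{t\to\infty}\ t^{\beta}\|\phi(t)\|_{L^\infty}=\infty .
\]
In particular, decay at the linear rate fails for every $3<p<\frac{11}{3}$.
\end{thm}

The second is that asymptotic completeness fails in the short range regime.

\begin{thm}\label{T3}
Let $3<p<2\sqrt5-1$ and $\varepsilon>0$. There are an integer $m$, a defocusing potential $F$ of order $p$ on $\R^m$ satisfying \eqref{close}, and a solution of \eqref{eq} with the following property. For some $u_*\in\R$ and some function $\eta(t)\to0$,
\begin{equation}\label{conc}
\limsup_{t\to\infty}\int_{|t-|x|-u_*|\le\eta(t)}|\pa_t\phi(t,x)|^2dx>0 .
\end{equation}
Consequently there is no free wave $\phi_L$ of finite energy with $\|\pa(\phi-\phi_L)(t)\|_{L^2}\to0$.
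\end{thm}

\begin{Remark}
We do not settle the conjecture of \cite{WY} for the scalar equation, or for the exact pure power on $\R^m$. Our $m$ is large, and we do not claim that the Hessian of $F$ is close to that of the pure power. The theorems do show that any improvement of the two thresholds, or of $\beta_p$, must use a property of the pure power that is unstable under the perturbations \eqref{close}. The Poincar\'e and scaling symmetries, the multiplier identities and the pointwise bounds on the nonlinearity are all shared by our examples.
\end{Remark}

\begin{Remark}
In Theorem \ref{T3} a fixed amount of energy converges to a single point of null infinity. No such concentration is present in the data, which are smooth and compactly supported.
\end{Remark}

Let us explain the proof. Multiplier estimates see a solution only through its stress-energy tensor. We choose this tensor first, then a field that has it, and last a potential for which the field solves \eqref{eq}. This order of construction, with an isometric embedding in the middle step, is due to Tao \cite{Tao}, who used it to obtain discretely self-similar blow-up for energy supercritical systems. (For recent blow-up results for the supercritical pure power itself, see \cite{CIP,SWZ}.) Our equation is energy subcritical, and the singularity has to be placed at infinity. This requires three new steps.

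The first is a cascade of conserved stress tensors. At each stage it moves a fixed fraction of the energy and of the weighted potential energy into an arbitrarily smaller region near null infinity. It therefore saturates the estimates of \cite{WY} up to arbitrarily small powers.

The second concerns the embedding. Our solutions are not self-similar, and the manifold to be embedded has infinite volume. We build the field from wave packets that satisfy the dispersion relation of the pure power equation. The correction to the nonlinearity is then smaller than the distance between different sheets of the image, and a finite dimensional target suffices. This works as long as the field oscillates many times across each region of the cascade. That single condition produces the exponents in the theorems.

The third is the passage to compactly supported data. It is achieved by a high frequency solution of the pure power equation at the front of the wave.

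Section 2 sets up coordinates at null infinity and the identities for the stress. Section 3 constructs the stress tensors, and Section 4 realizes them by solutions. The theorems are deduced in Section 5.

\section{Preliminaries and stress identities}

In Sections 2--4 we assume $3<p<\frac{11}{3}$ and put
\[
q=\frac{p-1}{2}\in\Big(1,\frac43\Big),\qquad \nu=\frac{2-q}{q-1}>2,\qquad 0<\alpha<\min\{1,\nu-2\}.
\]
We write $\fm$ for the Minkowski metric, $(r,\theta)$ for polar coordinates, $u=t-r$ and $v=t+r$.

A \emph{chart} consists of coordinates $(s,U,Y)$ and a factor $\Omega>0$ such that, for $\psi=\Omega\phi$,
\[
\Omega^p\,\Box\phi=P\psi,\qquad P=g^{ab}\pa_a\pa_b+g_0=2g_1\pa_s\pa_U+g_2\pa_Y^2+g_0 ,
\]
with coefficients independent of $Y$. In a chart, \eqref{eq} reads $P\psi=\nabla F(\psi)$. Direct computation gives two examples, in both of which $s=X^{q-1}/(q-1)$.
\begin{itemize}
\item The \emph{flat chart}: $X=\sqrt2/(t+x_1)$, $U=X(t^2-r^2)/2$, $Y=Xx_2$ and $\Omega=X^{-1/2}$. Here $g_1=1$, $g_0=0$, and $g_2=\omega:=X^{2-q}$ is a constant multiple of $s^\nu$.
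\item The \emph{polar chart}: $X=1/v$, $U=u$, $Y=\theta$ and $\Omega=r^{1/2}$. Here $g_1=2(r/v)^q$ and $g_2=4g_0=r^{q-2}$.
\end{itemize}
We attach null infinity $\scri=\{s=0\}$ as a boundary. The transition maps, the Lorentz transformations and the nondegenerate metrics $\Omega^{-4}\fm$ are smooth up to $\scri$ in the variables $(X,U,Y)$. In the flat chart the maps
\[
\cT_{\sigma,\mu}(s,U,Y)=(\sigma s,\mu U,yY),\qquad y=(\sigma^{\nu+1}\mu)^{1/2},
\]
multiply $P$ by a constant. They are compositions of a boost and a dilation.

Let $\cA$ be the class of functions all of whose iterated derivatives by $s\pa_s,\pa_U,\pa_Y$ are locally $C^{2,\alpha}$ up to $\scri$. Tensors are measured by their components in $(s,U,Y)$. The class $\cA$ contains $s$, $X$, the coefficients of $P$, and the first derivatives of the transition maps. It is stable under composition with smooth functions, and a derivative in $s$ is recovered by an integration in $s$. A bound on $\|\cdot\|_\cA$ refers to a fixed, sufficiently large number of derivatives.

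A \emph{stress field} is a symmetric covariant tensor $S$, which is multiplied by $\Omega^2$ on passing from Minkowski coordinates to a chart. Its \emph{potential energy} and its \emph{force} are
\[
f=f_S=-\frac{g^{ab}S_{ab}}{p+1},\qquad (\cD S)_c=g^{ab}\Big(\pa_aS_{bc}-\frac12\pa_cS_{ab}\Big)-\pa_cf .
\]
In Minkowski coordinates we use the same formulas with $g=\fm^{-1}$. There
\begin{equation}\label{div}
\cD S=\operatorname{div}\Big(S-\frac{p-1}{2(p+1)}(\operatorname{tr}S)\,\fm\Big),
\end{equation}
and the algebraic map inside the divergence is invertible because $p\ne5$. We call $S$ \emph{conserved} if $\cD S=0$. We call it \emph{nonnegative} if $S\ge0$ and $f\ge0$, and \emph{positive} if $S>0$ and $f>0$.

In a chart put $e=S_{UU}$, $w=S_{ss}$, $K=S_{YY}$, $j=S_{UY}$ and $J=S_{sY}$. These and $f$ determine $S$, since $g_1S_{sU}=-(q+1)f-g_2K/2$. We have
\begin{equation}\label{D}
\begin{aligned}
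(\cD S)_U&=g_1\pa_se+g_2\pa_Yj-\tfrac12g_2\pa_UK-\pa_Uf,\\
(\cD S)_s&=g_1\pa_Uw+g_2\pa_YJ-\tfrac12g_2\pa_sK-\pa_sf,\\
(\cD S)_Y&=g_1(\pa_sj+\pa_UJ)+\pa_Y(qf+g_2K).
\end{aligned}
\end{equation}
Given $w,K,J$ and a $1$-form $G$, the equation $\cD S=G$ is solved by integrating in $s$ for $f$, $j$ and $e$ in turn. To \emph{integrate a force} $G$ means to do this with $w=K=J=0$.

Finally, for a vector valued function $\psi$ define the $1$-form
\[
\cN(\psi)=\langle d\psi,P\psi\rangle-\frac1{p+1}d\langle\psi,P\psi\rangle .
\]
It is additive over components. By Euler's identity it vanishes for solutions of \eqref{eq}.

\begin{Lem}\label{L:id}
\emph{(a)} On passing from Minkowski coordinates to a chart, $f_S$, $\cD S$ and $\cN$ are multiplied by $\Omega^{p+1}$.

\emph{(b)} Let $a>0$ be smooth, and let $\Theta$ be a $C^2$ map into a unit sphere with
\begin{equation}\label{metric}
d\Theta\cdot d\Theta=\fg:=a^{-2}S-\tfrac18\operatorname{Ric}(a^4\fm).
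\end{equation}
Then $\langle a\Theta,P(a\Theta)\rangle=(p+1)f_S$ and $\cN(a\Theta)=\cD S$. In a chart, $a$ and $\fm$ are replaced by $\Omega a$ and $\Omega^{-4}\fm$, so $\fg$ does not depend on the chart.
\end{Lem}

\begin{proof}
(a) The claim for $f_S$ and $\cN$ is immediate. By the product rule, $\cN(\psi)-\cD(d\psi\cdot d\psi)$ depends only on $|\psi|^2$. In Minkowski coordinates it equals $-\frac1{2(p+1)}d\,\Box|\psi|^2$. Hence $\cD(a^2d\vartheta^2)=\cN(ae^{i\vartheta})-\cN(a)$. Such tensors span locally, which gives the claim for $\cD$.

(b) Work in Minkowski coordinates and put $Z=\frac18(\pa^2a^2+\fm\,\Box a^2)$. The formula for the Ricci tensor under a conformal change gives $-\frac18a^2\operatorname{Ric}(a^4\fm)=Z-da\otimes da$. Thus $\phi=a\Theta$ satisfies $d\phi\cdot d\phi=S+Z$. Now $\operatorname{tr}Z=\frac12\Box a^2$ and $\cD Z=\frac1{2(p+1)}d\,\Box a^2$. Both identities follow, since $\langle\phi,\Box\phi\rangle=\frac12\Box a^2-\operatorname{tr}(S+Z)$.
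\end{proof}

The Ricci term in \eqref{metric} is a form of the improved stress tensor of \cite{CCJ}.

\section{Concentration of stress at null infinity}

A \emph{cell} is a coordinate ball, or a half ball centered on $\scri$, in a chart obtained from those above by translating and rescaling the coordinates and multiplying $\Omega$ by a constant. An \emph{atlas} is a family of cells whose concentric halves cover the region in question, with uniformly bounded geometry. This means that the radii and $g_1$ are comparable to $1$, and that the overlap, the coefficients of $P$ and the transition maps are uniformly bounded. It also means that the metrics $\Omega^{-4}\fm$, up to constant factors, are uniformly smooth and nondegenerate. In cells that do not meet $\scri$, the $\cA$-bounds are ordinary bounds on derivatives.

Each cell $Q$ will carry a number $N=N_Q$, the number of oscillations of the solution across $Q$. Let $0<b<q-1$ be small. We write $\lessapprox$ for an inequality that holds up to a factor $C'N^{Cb}$, where $C$ is independent of $b$.

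We call a conserved field $S\in\cA$ on $\{u>0\}$ \emph{regular} if the following hold. It agrees for $u\le8$ with the field of Lemma \ref{L:bg} below. There is an atlas of $\{u\ge1\}$ with numbers $N_Q$, comparable on intersecting cells, such that $\sum N_Q^{-C}<\infty$ for some $C$. On every cell, $\hat S=N^{-2-2/q}S$ satisfies
\begin{equation}\label{reg}
\hat S\gtrsim I,\qquad f_{\hat S}\gtrsim1,\qquad \|\hat S\|_\cA\lessapprox1 .
\end{equation}

\begin{Prop}\label{P:stress}
The following hold for all sufficiently small $b$, with $S$ and $f$ taken in Minkowski coordinates.

\emph{(i)} Given $\beta>\beta_p$, there is a regular field with $f^{1/(p+1)}\ge t^{-\beta}$ along a sequence of points on which $t\to\infty$ and $u\ge8$.

\emph{(ii)} If $p<2\sqrt5-1$, there is a regular field for which \eqref{conc} holds with $S(\pa_t,\pa_t)$ in place of $|\pa_t\phi|^2$, and with $u_*>8$.
\end{Prop}

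\subsection{A self-similar background}

\begin{Lem}\label{L:bg}
There is a conserved field $S^{\rm bg}\in\cA$ on $\{u>0\}$ that is positive up to $\scri$ and invariant under $O(2)$. Its Minkowski components are homogeneous of degree $-(q+2+b)$.
\end{Lem}

\begin{proof}
Let $\varphi_1$ be nondecreasing and smooth on $(0,\infty)$, equal to $1+z^{q-1}$ for $z\le1$ and constant for $z\ge2$. Let $\varphi_2\ge0$ be a cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. For small $z_0$ put $\varphi(z)=\varphi_1(z/z_0)\varphi_2(z)$. In the polar chart, with $z=u/v$, take $K=j=J=0$ and
\[
f=u^{-1-b}\varphi(z),\qquad w=2^{q-1}v^{q-1-b}I(z),\qquad I(z)=\int_0^z(1-\zeta)^{-q}\zeta^{-b}\varphi'(\zeta)\,d\zeta .
\]
Then the second line of \eqref{D} vanishes. Define $e$ by the first line, with $e=v^{-2q}w$ on the axis.

For small $z_0$ we have $I(z)\gtrsim z_0^{-b}z^{q-1-b}$, while $|z\varphi'|\les1$ uniformly in $z_0$. Hence
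\[
w\gtrsim z_0^{-b}u^{q-1-b},\qquad e=\big(2^{q-1}I(1)+O(1)\big)u^{-q-1-b},\qquad |S_{sU}|\les u^{-1-b}.
\]
So $ew>S_{sU}^2$ when $z_0$ is small. The field is thus nonnegative, and its kernel is spanned by $\pa_\theta$. Near $\scri$ it lies in $\cA$, because $z^{b+1-q}I(z)$ is smooth at $0$. Near the axis it has the form $r^{-1}(E(u)du^2+E(v)dv^2)$ in Minkowski normalization, with a single function $E$. This is the stress of light rays crossing the axis. It is locally integrable and conserved in the sense of distributions.

Now average over the Lorentz group. Use a smooth compactly supported weight that is nonnegative, invariant under conjugation by $O(2)$, and positive on a large ball. The average is homogeneous and conserved. It is smooth because the group acts transitively on each hyperboloid. It has $f>0$, since every point can be moved into $\{z<\frac14\}$. It is positive definite because boosts change the direction of the kernel. This is also true on $\scri$, where they tilt the circles $u=\text{const}$.
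\end{proof}

Cover the compact set $\{1\le u\le2\}$ by finitely many cells, and take their dilates by $\tau=2^k$. On these cells $S^{\rm bg}$ satisfies \eqref{reg} with
\begin{equation}\label{Nbg}
N^{2q+2}=\tau^{2-q^2-qb}.
\end{equation}
The exponent is positive when $b$ is small.

\subsection{Absorbing a force}

The next lemma says that a positive field can absorb any force of small total mass, however concentrated the force is.

\begin{Lem}\label{L:force}
Let $\cO\Subset\cO'\Subset\{s>0\}$ be open sets in the flat chart. Let $G$ be a smooth $1$-form and $\bar G\ge|G|$ a smooth function, both supported in $\cO$. Then $G=\cD(S^++S^-)$, where $S^+$ is nonnegative and supported in $\cO'$, and
\[
\|S^-\|_{L^\infty}\les\|\bar G\|_{L^1}.
\]
The field $S^-$ is supported in the set of points that lie below $\cO'$ in the variable $s$. The $\cA$-norms of $S^\pm$ are bounded by finitely many derivatives of $(G,\bar G)$.

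If $G=\cD S$ with $S$ supported in $\cO$, then $S^-$ can be taken supported in $\cO'$, with $\|S^-\|_{L^\infty}\les\|\bar G\|_{L^1}+\|S\|_{L^1}$.
\end{Lem}

\begin{proof}
Use Minkowski coordinates, and identify vectors with covectors. Let $k(\vartheta)=(1,\cos\vartheta,\sin\vartheta)$. Write $G=\int G_\vartheta\,k(\vartheta)\,d\vartheta$, where $G_\vartheta$ is linear in $G$ and smooth in $\vartheta$. Put $G^-_\vartheta=C\bar G$ and $G^+_\vartheta=G_\vartheta+C\bar G\ge0$. Let $\zeta\ge0$ be a cutoff with small support, equal to $1$ near $0$. The field
\[
S_1(z)=\sum_\pm\int\!\!\int_0^\infty\zeta(l)\,G^\pm_\vartheta(z\mp lk)\,k\otimes k\,dl\,d\vartheta
\]
is nonnegative and traceless. Integration by parts in $l$ gives $\cD S_1=G-G_1$. Here $G_1$ is obtained from $(G,\bar G)$ by convolution with smooth densities on a compact part of the light cone, away from its vertex. A majorant $\bar G_1\ge|G_1|$ is obtained in the same way.

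The Fourier transforms of such densities are $O(|\xi|^{-1/2})$. Repeat the step nine times, and let $S^+$ be the sum of the nine fields. The remainder satisfies $\|G_9\|_{C^1}\les\|\bar G\|_{L^1}$. To obtain $S^-$, integrate the force $G_9$ from $s=+\infty$.

In the second case $G_9=\cD(S-S^+)$. By \eqref{div} this equals $\operatorname{div}T$ with $T$ symmetric and $\|T\|_{L^1}\les\|S\|_{L^1}+\|\bar G\|_{L^1}$. Let $\varphi$ be an even mollifier with small support. Taylor's formula gives $\delta_0-\varphi=\pa_a\pa_ch^{ac}$, with finite measures $h^{ac}=h^{ca}$ supported near $0$. The symmetric tensor
\[
\varphi*T^{ac}+\pa_d\big(h^{ad}*G_9^c+h^{cd}*G_9^a-h^{ac}*G_9^d\big)
\]
has divergence $G_9$, and it has the required size and support.
\end{proof}

\subsection{The cascade}

We work in the flat chart. Let $\chi\ge0$ be a smooth function with integral one that is positive exactly on $(-1,1)$. Let $\tilde\chi\in C_c^\infty(-2,2)$ be nonnegative and equal to $1$ on $[-1,1]$. Put $\rho(s)=2\chi(2s-3)$.

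\begin{Lem}\label{L:block}
There is a nonnegative conserved field $B\in\cA$ that is positive on $[0,2)\times(-1,1)^2$. Outside $[0,2]\times[-2,2]^2$ it consists only of
\[
\text{a \emph{beam} }\ e_0\tilde\chi(U)\tilde\chi(Y)\,dU^2\ \text{ in }s\ge2,\qquad\text{a \emph{feed} }\ \rho(s)\chi(Y)\,ds^2\ \text{ in }U\le-2 .
\]
For each $0<\epsilon\le\frac12$ there is a variant with the same beam and feed, which has in addition the \emph{output} $\frac1{2\epsilon}\rho(s/\epsilon)\chi(Y)\,ds^2$ in $U\ge2$.
\end{Lem}

\begin{proof}
Let $\vartheta(s)=\int_s^\infty\rho$ and $\chi_1(U)=\int_U^\infty\chi$. For a small constant $c$ take $J=0$, $K=c\,\vartheta^2\chi(U)^2\chi(Y)$ and
\[
w=\rho(s)\chi_1(U)\chi(Y)+c\,\vartheta\,\chi(U)^2\chi(Y)^2+\frac1{2\epsilon}\rho\Big(\frac s\epsilon\Big)(1-\chi_1(U))\chi(Y).
\]
The last term is present only in the variant. Solve \eqref{D} from $s=+\infty$, where $f=j=0$ and $e=e_0\tilde\chi(U)\tilde\chi(Y)$. Since $\int_s^\infty\vartheta\le\vartheta(s)$ for $s\ge 1$, and $\vartheta=1$ for $s\le1$, we get
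\[
f=\big(\vartheta(s)-\tfrac12\vartheta(s/\epsilon)+O(c\,\vartheta(s))\big)\chi(U)\chi(Y),\qquad j=O\big(\vartheta\,\chi(U)|\chi'(Y)|\big).
\]
Moreover $e$ differs from its initial value by a bounded function supported in $|U|,|Y|\le1$. Fix $c$ so small that $f\sim\vartheta\chi(U)\chi(Y)$. Since $\chi'^2\les\chi$, we have $S_{sU}^2\les w$ and $j^2\les K$, uniformly in $\epsilon$. For large $e_0$ this gives $e>S_{sU}^2/w+j^2/K$, which is the required positivity.
\end{proof}

With $y=(\sigma^{\nu+1}\mu)^{1/2}$, define the \emph{block}
\[
B[\sigma,\mu,\Pi]=\frac{\Pi\sigma}{y}(\cT_{\sigma,\mu})_*B .
\]
It has $f\sim\Pi/(\mu y)$ near its center. Its feed has mass $\int w\,ds\,dY=\Pi$, and its beam has mass $\int e\,dU\,dY\sim\Pi\sigma/\mu$.

Call $\{\sigma/4\le s\le\sigma,\ |U|\le\mu/2,\ |Y|\le y/2\}$ the \emph{working box}. By Lemma \ref{L:force} and scaling there is $\epsilon_0>0$ with the following property. If a force $G$ is supported in the working box and
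\begin{equation}\label{cap}
\int\big(\sigma|G_s|+\mu|G_U|+y|G_Y|\big)\,ds\,dU\,dY\le\epsilon_0\Pi\sigma,
\end{equation}
then $G$ can be cancelled by a field that becomes nonnegative when one third of the block is added to it.

Cutting off a feed in $U$ creates a force with only an $s$-component. Cutting off a beam in $s$ creates one with only a $U$-component. In both cases the $L^1$ norm of the force is the mass. So a block can \emph{supply} feeds of total mass $\epsilon_0\Pi$, or beams of total mass $\epsilon_0\Pi\sigma/\mu$, provided they pass through its working box. To supply means to cut them off there and cancel the force.

Fix an integer $n_0\ge\nu+2$. Let $\lambda$ be small, and put $\kappa=\lambda^b$ and $y_n=\lambda^{n(\nu+2)/2}$. For $n\ge0$ consider the blocks
\[
\mathsf H_n=B[\lambda^n,\lambda^n,\kappa^n],\quad
\mathsf E_n=B[\tfrac12\lambda^n,\lambda^{n+n_0},\kappa^{n+1}],\quad
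\mathsf R_n=B[\tfrac12\lambda^n,(2\lambda)^{\nu+1}\lambda^{n+1},2\kappa^{n+1}].
\]
For $\mathsf R_n$ we use the variant with $\epsilon=2\lambda$, translated to $U=-4\lambda^{n+1}$. Its width in $Y$ is $y_{n+1}$. We connect the blocks as follows.
\begin{enumerate}
\item The output of $\mathsf R_n$ coincides with the feed of $\mathsf H_{n+1}$. We join them along $U=-2\lambda^{n+1}$.
\item $\mathsf H_n$ supplies the feeds of $\mathsf E_n$ and $\mathsf R_n$, cut off in $-\frac12\lambda^n\le U\le-\frac14\lambda^n$. Their total mass is $3\kappa^{n+1}\le\epsilon_0\kappa^n$.
\item $\mathsf E_n$ supplies the beams of $\mathsf E_{n+1}$, $\mathsf R_{n+n_0}$ and $\mathsf H_{n+n_0+1}$. These lie in $|U|\le6\lambda^{n+n_0+1}$ and $|Y|\les\lambda^{n_0/2}y_{n+1}$, so they pass through its working box. Their total mass is
\[
O\big(\kappa^{n+2}\lambda^{-n_0}+\kappa^{n+n_0+1}\lambda^{-\nu-2}\big)\le\tfrac12\epsilon_0\kappa^{n+1}\lambda^{-n_0}.
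\]
\end{enumerate}
All these inequalities hold once $\lambda$ is small. Thus $\mathsf R_n$ stores potential energy for the next stage, $\mathsf E_n$ passes on the energy, and $\mathsf H_n$ focuses the stored potential energy.

The feed of $\mathsf H_0$ and finitely many beams have not been supplied. Cut them off inside $[0,3]\times[-3,3]^2$, and integrate the resulting force from $s=+\infty$. Translate the whole structure to $U=4$, and multiply it by a small constant. Then the last correction is dominated by $\frac12S^{\rm bg}$. The sum with $S^{\rm bg}$ is conserved. It dominates $\frac12S^{\rm bg}$ plus a fixed multiple of $\sum\mathsf H_n$, and each $\mathsf H_n$ has a further third to spare. We may also \emph{truncate} the cascade at $\bar n$, by omitting $\mathsf R_{\bar n}$ and all blocks of larger index, together with their supplies.

Let $\cT=\cT_{\lambda,\lambda}$ and $\cO_0=[0,1]\times[-\frac12,\frac12]^2$. Cover the closure of $\cO_0\setminus\cT\cO_0$ by finitely many small cells. Their images under $\cT^n$ are the cells of level $n$. In the truncated case we cover all of $\cT^{\bar n}\cO_0$ at the last level. The block $\mathsf H_n$ is uniformly positive on the cells of level $n$.

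The pieces of stage $n$ are images of a fixed finite list of fields under the $n$-th iterate of $S\mapsto\lambda^{b-\nu/2}\cT_*S$. Pull-back by $\cT$ does not increase $\cA$-norms, and $\lambda^{b-\nu/2}>1$. Hence the earlier stages contribute a convergent geometric series at level $n$, and only boundedly many later stages meet these cells. This proves \eqref{reg}, with bounded $\cA$-norms.

We now dilate the cascade by a factor $\tau$, using the homogeneity of $S^{\rm bg}$. Put $X_n=\lambda^{n/(q-1)}$ and
\[
D=q^2+2q-4 .
\]
Note that $D<0$ if and only if $p<2\sqrt5-1$. Before the dilation we have, at level $n$, $f\sim\kappa^nX_n^{1-3q/2}$ in the flat chart and $N^2\sim\lambda^{2n}f^{q/(q+1)}$. Together with \eqref{Nbg} this gives
\begin{equation}\label{Ncas}
N^{2q+2}\sim\tau^{2-q^2-qb}X_n^{D/2}\kappa^{nq}.
\end{equation}
In the working box of $\mathsf H_n$, in Minkowski coordinates,
\begin{equation}\label{fcas}
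t\sim\tau/X_n,\qquad f\sim\tau^{-q-2-b}X_n^{2-q/2}\kappa^n .
\end{equation}

\subsection{Proof of Proposition \ref{P:stress}}

\emph{Part (i).} Truncate the cascade at $\bar n$. We add a final focusing stage inside the working box of $\mathsf H_{\bar n}$. Use Minkowski coordinates $z$ in which this block has unit size, centered at an interior point of the box. Let $B_0$ be a small multiple of $3dt^2+dx^2$ times a bump function that is positive exactly on a small ball. For small $\ell$ put
\[
B_i(z)=\ell^{(b-2)i}B_0(z/\ell^i),\qquad 0\le i\le I .
\]
We have $\|\cD B_1\|_{L^1}+\|B_1\|_{L^1}\les\ell^b$. By the second part of Lemma \ref{L:force} and scaling, the force of $B_{i+1}$ is cancelled inside the support of $B_i$, at the cost of $\frac12B_i$. The force of $B_0$ is cancelled at the cost of the spare third of $\mathsf H_{\bar n}$.

Add cells of size $\ell^i$, as before. The earlier $B_i$ again contribute a geometric series, so \eqref{reg} holds. At the step $i$, the quantity \eqref{Ncas} is multiplied by $\ell^{(2+qb)i}$, and $f$ in \eqref{fcas} by $\ell^{(b-2)i}$.

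Fix $\gamma,\gamma'>0$ with
\begin{equation}\label{gam}
2\gamma'<2-q^2-\tfrac12\gamma D .
\end{equation}
For each $\tau=\tau_0^k$, $k\ge1$, insert such a cascade, with $X_{\bar n}\sim\tau^{-\gamma}$ and $\ell^I\sim\tau^{-\gamma'}$. For large $\tau_0$ the cascades are disjoint and lie in $u>8$. If $b$ is small, the $O(\log\tau)$ cells at scale $\tau$ all have $N\gtrsim\tau^c$ with $c>0$. So the field is regular. At the center of the last bump,
\[
t\sim\tau^{1+\gamma},\qquad f=\tau^{-q-2-\gamma(2-q/2)+2\gamma'+O(b)} .
\]
As $\gamma'$ approaches the bound \eqref{gam} and $b\to0$, the exponent of $\tau$ in $f$ tends to $-q(q+1)(1+\gamma/2)$. The decay exponent of $f^{1/(p+1)}$ in $t$ therefore tends to
\[
\frac{q(2+\gamma)}{4(1+\gamma)} .
\]
If $D\le0$ we let $\gamma\to\infty$ and obtain $\frac q4=\frac{p-1}{8}$. If $D>0$ we let $\gamma\to2(2-q^2)/D$ and obtain $\frac{q-1}{2-q}=\frac{p-3}{5-p}$. This proves (i).

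\medskip
\emph{Part (ii).} Insert a single infinite cascade, at $\tau=\tau_0$. Since $D<0$, \eqref{Ncas} gives $N\gtrsim\lambda^{-cn}$ at level $n$, with $c>0$ independent of small $b$. The cascade itself loses energy at each stage, so we add a narrower core that does not.

In the coordinates centered at the cascade, let $\eta_0=\frac{\nu+2}{2}+b$. Let $\chi_c\ge0$ be a bump function supported very near $(-\frac14,0)$. Put
\[
e=s^{-1-2b-\eta_0}\chi_c\big(Us^{-1-2b},Ys^{-\eta_0}\big),\qquad \xi_Y=\frac{\eta_0Y}{s\omega},\qquad f=-\Big((1+2b)\frac Us+\frac\omega2\xi_Y^2\Big)e .
\]
Let $S^c=e\,\xi\otimes\xi$, where $\xi=dU+\xi_YdY+\xi_sds$ and $\xi_s$ is chosen so that the potential energy is $f$. The support of $\chi_c$ is thin, so $S^c$ is nonnegative. The first line of \eqref{D} reads
\[
\pa_se+\pa_U\big((1+2b)Ue/s\big)+\pa_Y\big(\eta_0Ye/s\big)=0 ,
\]
and it holds because $e\,dU\,dY$ is transported by the flow $U\propto s^{1+2b}$, $Y\propto s^{\eta_0}$.

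The field $S^c$ scales like a block with $(\mu,y,\Pi)=(\sigma^{1+2b},\sigma^{\eta_0},\sigma^{2b})$. On the region $s\sim\sigma=\lambda^n$, its force $G$ therefore satisfies
\[
G_U=0,\qquad \int\sigma|G_s|\les\sigma^{1+2b},\qquad \int y_n|G_Y|\les\sigma^{1+b}=\kappa^n\sigma .
\]
Cut $S^c$ off to $s\le1$, and split its force into pieces supported in $\frac12\lambda^{n+1}\le s\le\lambda^n$. After multiplying $S^c$ by a small constant, the $n$-th piece satisfies \eqref{cap} for $\mathsf H_n$. (We use Lemma \ref{L:force} on this longer box, so that $\epsilon_0$ now depends on $\lambda$.) It is cancelled at the cost of the spare third of $\mathsf H_n$.

Relative to $\mathsf H_n$, the core and a rescaled bump majorizing its force have $\cA$-norms $O(\lambda^{-Cbn})$. These are $\lessapprox1$, so the resulting field is regular. It dominates a multiple of $S^c$.

Finally, $\sqrt2\,\pa_t=(1+\frac12Y^2)\pa_U-X^q\pa_s-XY\pa_Y$, so $\xi(\pa_t)\to1/\sqrt2$ on the core as $s\to0$. The Minkowski normalization of $S^c$ is $XS^c$, and $dt\,dx=X^{-1}d(1/X)\,dU\,dY$. Since $\int e\,dU\,dY$ is constant, the integral of $S(\pa_t,\pa_t)$ over the part of the core where $T\le1/X\le2T$ is $\gtrsim T$. On this part $t\sim T$, and $t-r$ converges to a constant as $T\to\infty$. This proves (ii). \qed

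\section{Construction of the solution and the potential}

\begin{Prop}\label{P:real}
Let $b$ be sufficiently small, let $S^\circ$ be a regular field, and let $\varepsilon>0$. There are $m$, $t_0$, $A>0$, a defocusing potential $F$ of order $p$ on $\R^m$ satisfying \eqref{close}, and a $C^2$ solution of $\Box\phi=\nabla F(\phi)$ on $\{t\ge t_0\}$ with $C_c^\infty$ data at $t_0$, such that for $u\ge6$
\[
|\phi|^{p+1}\sim Af_{S^\circ},\qquad d\phi\cdot d\phi\ge\tfrac12AS^\circ .
\]
\end{Prop}

The solution will have the form $(\psi_0,a\Theta)$. The part $a\Theta$ lives in $u>1$ and carries the stress. The part $\psi_0$ lives in $0<u<4$ and keeps the solution away from zero where $a\Theta$ is switched on.

We choose $t_0$ large, then $A$ large, and last a large frequency $\Lambda$. Implicit constants are independent of $A$ and $\Lambda$, except in Lemma \ref{L:base} or where indicated. All objects are defined for $t\ge t_0/2$ and used for $t\ge t_0$, so the boundary $t=t_0$ plays no role. Put $N_0=A^{q/(2q+2)}$.

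\subsection{The front of the wave}

We work in the polar chart, on the strip $u\le6$. There $s\le s_0$, where $s_0\to0$ as $t_0\to\infty$. Put
\[
h=\exp\Big(-\frac1{u-1}-\frac1{6-u}\Big)\quad(1<u<6),\qquad \delta=(u-1)^2(6-u)^2,
\]
with $h=0$ elsewhere. Then $(\delta\pa_u)^kh=O(h)$ for each $k$.

Take $w=\delta h$, $K=h$ and $j=J=0$. Solve \eqref{D} with $f=h$ and $e=Ch/\delta$ at $s=0$. Then $f=(1+O(s))h$ and $e=(C+O(s))h/\delta$, so the field is positive for $1<u<6$ if $C$ is large and $s_0$ is small. Add $\zeta(u)S^\circ$, where $\zeta$ increases from $0$ to $1$ on $[4,5]$. Cancel the force of this term by integrating it from $s=0$. The correction is $O(s_0)$ and is supported in $4\le u\le5$. After multiplying by $A$ we have a conserved field $S^1$, with potential energy $f^1$. It is positive for $u>1$ and equals $AS^\circ$ for $u\ge6$.

For $u\ge2$ we keep the atlas of $S^\circ$, with each $N$ multiplied by $N_0$. For $1<u\le2$ we use cells in the coordinates $(s,u/\delta,\theta/\sqrt\delta)$, with $\delta$ frozen at the center, and we set
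\[
N^2=N_0^2\delta+N_0/\delta .
\]
In these coordinates $S^1$ is comparable to $A\delta h$ times the identity. For some fixed $C$, the sum $\sum N_Q^{-C}$ tends to zero as $A\to\infty$.

Let $W^0=A^{1/(p+1)}e^{-1/u-1/(3-u)}(1,u,1)$ for $0<u<3$, and $W^0=0$ elsewhere. Put
\[
M_0=|W^0|^2,\qquad M=\big(M_0^{q+1}+(p+1)f^1\big)^{\frac1{q+1}}-M_0,\qquad a_*^2=\frac{M}{1+\zeta_1(u)N_0^{-1}\delta^{-2}} .
\]
Here $\zeta_1$ is a cutoff equal to $1$ near $u=1$ and to $0$ for $u\ge2$. For $u\ge3$ we simply have $a_*^{p+1}=(p+1)f^1$, in every chart. On every cell the eigenvalues of $N^{-2}S^1/a_*^2$ are $\gtrapprox1$ and $\lessapprox1$.

Put $L=N^{c_0}$, with $c_0\le\frac14$ small. The function $a_*$ is only H\"older continuous in $X$, of order $q-1$. Mollify it in each cell at scale $L^{-1/(q-1)}$ in $(X,U,Y)$, and sum with a partition of unity. For $u\le5$ do this in the variables $(X,u)$ only. We obtain $a$, smooth in $(X,U,Y)$ and radial for $u\le 5$, such that
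\begin{equation}\label{moll}
|a/a_*-1|\lessapprox L^{-1},\qquad |\pa_{X,U,Y}^ka|\lessapprox L^{C_k}a .
\end{equation}
We set $a=0$ for $u\le1$. Fix $c_0=c_0(p)$ so that the finitely many powers $L^{C_k}$ that occur below are at most $N^{1/8}$. Then require $b$ to be so small that the factors hidden in $\lessapprox$ are $O(L^{1/100})$.

\begin{Lem}\label{L:base}
For large $\Lambda$, the equation $P\psi_0=(|\psi_0|^2+a^2)^q\psi_0$ has a solution in $\{u\le4,\ s\le s_0\}$ of the form
\[
\psi_0=\big(e^{i\Lambda u}W_1,\ e^{2i\Lambda u}W_2,\ e^{i\Lambda u+i\theta}W_3\big),
\]
where $W\in\cA$ is radial and vanishes for $u\le0$. We have $\|W-W^0\|_\cA\les\Lambda^{-1}$ and $|W-W^0|\les\Lambda^{-1}e^{-1/u}$. Moreover, $\psi_0/|\psi_0|$ is an embedding on $\frac12\le u\le2$. The constants may depend on $A$.
\end{Lem}

\begin{proof}
Let $(\Lambda_l)=(\Lambda,2\Lambda,\Lambda)$ and $(n_l)=(0,0,1)$. The equation becomes
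\[
\pa_sW_l=T_l(\mathcal V_lW_l),\qquad \mathcal V_l=\frac{(|W|^2+a^2)^q-g_0+n_l^2g_2}{2g_1},\qquad T_l\varphi=\int_0^ue^{-i\Lambda_l(u-u')}\varphi(u')\,du' .
\]
We prescribe $W=W^0$ at $s=0$, and view this as an ordinary differential equation in the norm
\[
\|W\|_k=\max_{i\le k}\sup_{0<u\le4}u^{2i}e^{1/u}|\pa_u^iW| .
\]
Near $W^0$ we have $|W|^2+a^2\gtrsim e^{-2/u}$, so $W\mapsto\mathcal V_lW_l$ is smooth in this norm. The operator $T_l$ commutes with $\pa_u$ and gains a factor $u^2$, uniformly in $\Lambda$. The identity $T_l\varphi=(\varphi-T_l\varphi')/(i\Lambda_l)$ then gives $\|T_l\varphi\|_k\les\Lambda^{-1}\|\varphi\|_{k+1}$. Gronwall's inequality yields existence on $[0,s_0]$ and $\|W-W^0\|_k\les\Lambda^{-1}$. Higher derivatives in $u$ satisfy linear equations, and regularity in $s$ follows from the equation.

On $\frac12\le u\le2$ the same identity gives $\pa_sW_l=\mathcal V_lW_l/(i\Lambda_l)+O(\Lambda^{-2})$, and $\mathcal V_1=\mathcal V_2>0$ there. Denote the components of $\psi_0$ by $\psi_1,\psi_2,\psi_3$. The map
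\[
\big(|\psi_2|/|\psi_1|,\ \Lambda\arg(\psi_1^2\bar\psi_2),\ \arg(\psi_3\bar\psi_1)\big)
\]
depends only on $\psi_0/|\psi_0|$. As $\Lambda\to\infty$ it converges in $C^1$ to $(u,-\frac32\int_0^s\mathcal V_1,\theta)$, with $\mathcal V_1$ evaluated at $W^0$. This limit is an embedding.
\end{proof}

We cut $\psi_0$ off in $3\le u\le4$. There $W$ and $\pa_sW$ are $O(\Lambda^{-1})$, so the resulting errors in the equation and in $\cN(\psi_0)$ are $O(\Lambda^{-1})$.

Next we modify $S^1$ so as to cancel $\cN(\psi_0)$. Put $V_0=(M_0+a^2)^q$ and $f_1=(V_0-M_0^q)M_0/(p+1)$. As $\Lambda\to\infty$, the form $\cN(\psi_0)$ converges to
\[
\tfrac12V_0\,dM_0-\tfrac1{p+1}d(V_0M_0)=\tfrac12(V_0-M_0^q)\,dM_0-df_1 .
\]
We make three changes to $S^1$.
\begin{itemize}
\item Replace $f^1$ by $f^1-f_1$, keeping $e,w,K,j,J$. By \eqref{D} this cancels $-df_1$.
\item The form $\frac12(V_0-M_0^q)dM_0$ has only a $u$-component, of size $O(Ah)$. Cancel it by integration from $s=0$. This changes $e$ by $O(s_0Ah)$.
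\item Cancel the difference between $\cN(\psi_0)$ and its limit by integration from $s=0$. Relative to $S^1$, this correction tends to zero uniformly on all cells as $\Lambda\to\infty$. Indeed, near $u=1$ both forms are smooth expressions in $|W|^2$ and $a^2$ that vanish with $a$. Moreover $a^2\les_A\delta^2h$, and the factor $\delta^2$ absorbs the losses in \eqref{moll}.
\end{itemize}
Call the result $S$. If $a^2$ were equal to $M$, we would have $(p+1)(f^1-f_1)=V_0M$, which is comparable to $f^1$. Since $f_1$ increases with $a$, it follows that $f_S\sim f^1$ and that $S$ is comparable to $S^1$. With $V=(|\psi_0|^2+a^2)^q$ and $V'=(p+1)f_S/a^2$ we obtain
\begin{equation}\label{shell}
\cD S=-\cN(\psi_0),\qquad \Big|\frac{V'}{V}-1\Big|\lessapprox\frac1L+\frac{\zeta_1}{N_0\delta^2}+o(1).
\end{equation}
Here $o(1)$ refers to $\Lambda\to\infty$ and is absent for $u\ge4$, where $S=S^1$.

Define $\fg$ by \eqref{metric}. By \eqref{moll} the Ricci term is $O(N^{1/4})$ in $\cA$. Hence on every cell
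\begin{equation}\label{geom}
I\lessapprox N^{-2}\fg\lessapprox I,\qquad \|N^{-2}\fg\|_\cA\les N^{1/4},\qquad 1\lessapprox\mathsf v:=-N^{-2}g^{ab}\fg_{ab}\lessapprox1 ,
\end{equation}
and $\mathsf v=N^{-2}V'+O(N^{-1})$.

\subsection{An embedding by wave packets}

We need G\"unther's perturbation argument \cite{Gu}, in a version that also preserves the length. Let $E(y)=(e^{ik\cdot y})_k\in\mathbb C^7$ for $y\in\R^3$, where $k$ runs over $0$, the unit vectors $e_a$, and the sums $e_a+e_c$ with $a<c$.

\begin{Lem}\label{L:G}
If $Z$ is a symmetric tensor that is small in $C^{2,\alpha}(\R^3)$, there is $E'$ with
\[
|E'|=|E|,\qquad dE'\cdot dE'=dE\cdot dE+Z,\qquad \|E'-E\|_{C^{2,\alpha}}\les\|Z\|_{C^{2,\alpha}} .
\]
Derivatives of $E'$ in constant directions are bounded in $C^{2,\alpha}$ by polynomials in the norms of the corresponding derivatives of $Z$.
\end{Lem}

\begin{proof}
For $\varphi=E'-E$ we have $\pa_a\varphi\cdot\pa_c\varphi=\pa_aA_c+\pa_cA_a+B_{ac}$, where
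\begin{align*}
(1-\Delta)A_a&=-\Delta\varphi\cdot\pa_a\varphi,\\
(1-\Delta)B_{ac}&=\pa_a\varphi\cdot\pa_c\varphi+2\Delta\varphi\cdot\pa_a\pa_c\varphi-2\nabla\pa_a\varphi\cdot\nabla\pa_c\varphi .
\end{align*}
By Schauder's estimate, $A$ and $B$ are bounded quadratic maps on $C^{2,\alpha}$. It suffices to solve
\[
2E\cdot\varphi=-|\varphi|^2,\qquad \pa_aE\cdot\varphi=-A_a,\qquad 2\pa_a\pa_cE\cdot\varphi=B_{ac}-Z_{ac}.
\]
The ten vectors $E,\pa_aE,\pa_a\pa_cE$ are uniformly independent over $\R$, so this is a contraction problem. Its solution depends smoothly on $Z$ and on translations of $E$, which gives the last assertion.
\end{proof}

In each cell we use the \emph{fine coordinates} $y=N(s,U,Y)$, and all norms from now on refer to them. Let $\varrho(z,z')$ be the distance in these coordinates, truncated at $1$. The estimates \eqref{moll} for $a/a_*-1$ and \eqref{shell} for $V'/V-1$ also hold in the fine $C^{1,\alpha}$ norm, since each derivative gains a factor $N^{-1}$.

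\begin{Lem}\label{L:emb}
For large $A$ there is a map $\Theta$ from $\{u>1\}$ to the unit sphere of a Euclidean space, whose dimension is independent of $A$, such that $d\Theta\cdot d\Theta=\fg$ and $\|\Theta\|_{C^{2,\alpha}}\lessapprox1$. Moreover
\begin{align}
P(a\Theta)&=aV'(\Theta+\mathcal E),\qquad \|\mathcal E\|_{C^{1,\alpha}}\lessapprox L^{-9/10},\label{err}\\
|\Theta(z)-\sigma\Theta(z')|&\gtrapprox L(z)^{-1/4}\varrho(z,z')\qquad\text{for all }z'\text{ and all }\sigma\ge0 .\label{sep}
\end{align}
Near $t=t_0$ the map is smooth, and its derivatives are bounded by powers of $N$.
\end{Lem}

\begin{proof}
Cover the region by balls $\mathcal B_i$ of fine radius $L$, with bounded overlap, whose concentric halves also cover it (see \cite[\S1.4]{Ho}). Take $\sum\chi_i^2=1$, with $\chi_i$ supported in $\mathcal B_i$, $\chi_i\gtrsim1$ on $\frac12\mathcal B_i$, and $d\chi_i=O(L^{-1})$. Let $\fg_i$, $g_i$ and $\mathsf v_i$ be the values of $\fg$, $g$ and $\mathsf v$ at the center, as constant tensors in the fine coordinates of that ball. Here $g$ is the symbol of $N^{-2}P$.

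\emph{Step 1: one ball.} We construct $E_i=(\sqrt{c_l}\,e^{ik_l\cdot y})_l$ with
\[
\sum c_l=1,\qquad \sum c_lk_l\otimes k_l=\fg_i .
\]
It has three groups of components.

The first group is $L^{-9/10}E$.

The second group records the position inside the ball. Consider the three pairs of covectors
\[
(\xi,k)=(dU+ds,\ dU-ds),\quad(dU+2ds,\ dU-2ds),\quad(dY,\ dU-ds).
\]
Each pair satisfies $g_i(\xi,k)=0$, $g_i(k,k)<0$ and $g_i(\xi,\xi)\ge0$. For each pair and each $d=cL^{-l/4}$, $l=0,\dots,4$, with $c$ a small constant, rescale $k$ so that
\[
g_i(k\pm d\xi,k\pm d\xi)=-\mathsf v_i .
\]
Include the two frequencies $k\pm d\xi$. Give them a common weight $\gtrapprox1$, so small that the first two groups use at most half of $\fg_i$ and half of the total weight. The quotient of the two components is $e^{2id\xi\cdot y}$. Given $y,y'\in\mathcal B_i$, take $\xi$ with $|\xi\cdot(y-y')|\sim|y-y'|$, and the least $l$ with $|y-y'|\le2L^{l/4}$. Then
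\begin{equation}\label{vern}
L^{-1/4}\varrho(y,y')\les|2d\,\xi\cdot(y-y')|\le1 .
\end{equation}

The third group takes up the remaining weight $c'$ and the remaining positive definite tensor $\fg'$. Write $\fg'=\frac{c'}3\sum_{l=1}^3k_l\otimes k_l$. Every real symmetric matrix is orthogonally similar to one with constant diagonal, so we can make the three numbers $g_i(k_l,k_l)$ equal. Taking the trace, we see that they differ from $-\mathsf v_i$ by $\lessapprox L^{-9/5}$.

\emph{Step 2: the exact metric.} The direct sum of the maps $\chi_iE_i$ has length one and induces the metric $\sum(\chi_i^2\fg_i+d\chi_i\otimes d\chi_i)$. By \eqref{geom}, its difference $Z$ from $\fg$ is $O(LN^{-3/4}+L^{-2})=O(L^{-2})$. This holds in $C^{2,\alpha}$ for $Z$, $\pa_UZ$ and $\pa_YZ$.

Extend $Z$ from $\mathcal B_i$ to $\R^3$ by a cutoff and, if necessary, a higher order reflection across $\scri$. Apply Lemma \ref{L:G} to $L^{9/5}Z$, and replace $E$ by $E'$ in the first group of $E_i$. This adds $\chi_i^2Z$ to the metric induced by $\chi_iE_i$ and keeps its length. The direct sum now induces exactly $\fg$.

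Every second derivative in $P$ contains $\pa_U$ or $\pa_Y$. So $N^{-2}P$ maps the first group to a function that is $O(L^{-9/10})$ in $C^{1,\alpha}$. On the other groups it acts as multiplication by $\mathsf v_i$, up to errors $\lessapprox L^{-1}$. The factor $a$ varies slowly by \eqref{moll}. This proves \eqref{err} for each summand in its own chart, and the statement does not depend on the chart.

\emph{Step 3: finite dimension.} Color the balls with a bounded number of colors, so that balls of the same color are disjoint. Assign to each color its own copy of $\R^{m_0}$. Choose unit vectors $\ell_i$, each in the copy belonging to the color of $\mathcal B_i$, such that
\[
\operatorname{dist}(\ell_i,\R\ell_{i'})\ge\max(L_i^{-1/4},L_{i'}^{-1/4})\qquad(i\ne i').
\]
This can be done successively, in order of increasing $L_i$. Indeed, each cell contains $O(N^3)$ balls, so the excluded caps have total measure $\les\sum_QN_Q^{3-c_0(m_0-1)/4}$. This is small if $m_0$ is fixed large enough and $A$ is large. Put
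\[
\Theta=\sum\chi_i\,\ell_i\otimes E_i .
\]
Intersecting balls have orthogonal $\ell_i$, so the length, the metric and \eqref{err} are unchanged.

To prove \eqref{sep}, let $z\in\frac12\mathcal B_i$ and project onto the color of $\mathcal B_i$. If $z'\notin\mathcal B_i$, the projection of $\Theta(z')$ is zero or lies in $\ell_{i'}\otimes\mathbb C^{\dim E_i}$ with $i'\ne i$, and we use the choice of the $\ell_i$. If $z'\in\mathcal B_i$, we use \eqref{vern}.

Finally, balls meeting $t=t_0$ do not meet $\scri$. On them the last assertion of Lemma \ref{L:G} applies in all directions.
\end{proof}

\subsection{The potential}

Put $\psi=(\psi_0,a\Theta)$, with values in $\R^m$, and let $\phi$ be the corresponding field on Minkowski space. Near $u=1$ we have $a\les_Ah^{1/2}$, while all derivative bounds lose only powers of $\delta$. Hence $\psi\in C^{2,\alpha}$ and $P\psi\in C^{1,\alpha}$ across $u=1$. The data of $\phi$ at $t_0$ are smooth and supported in $r\le t_0$. By Lemma \ref{L:id} and \eqref{shell}, $\cN(\psi)=0$.

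On $\{u>0\}$ define the chart independent quantities
\[
\hat\psi=\frac\psi{|\psi|},\qquad \Gamma=\frac{P\psi}{|\psi|^p}-\hat\psi,\qquad \Psi=\frac{\langle\hat\psi,\Gamma\rangle}{p+1}.
\]
Both $\Gamma$ and $\Psi$ vanish for $u\le1$. The identity $\cN(\psi)=0$ is equivalent to $d\Psi=\langle\Gamma,d\hat\psi\rangle$. For $u>1$, Lemma \ref{L:id} gives
\[
(p+1)\Psi=a^2|\psi|^{-2}(V'/V-1),
\]
apart from the cutoff error in $3\le u\le4$. Near $u=1$ we have $a/|\psi|\les h^{1/2}$, and $h^{1/2}N_0^{-1}\delta^{-2}\les L^{-1}$. So for large $\Lambda$, \eqref{shell} and \eqref{err} give
\begin{equation}\label{small}
|\Gamma|\lessapprox L^{-9/10},\qquad |\Psi|+|d\Psi|\lessapprox\frac a{|\psi|}L^{-9/10}.
\end{equation}
For $u\ge5$ they also give $\|\Gamma\|_{C^{1,\alpha}}\lessapprox L^{-9/10}$. On the other hand, by \eqref{sep},
\begin{equation}\label{sep2}
|\hat\psi(z)-\hat\psi(z')|\gtrapprox\frac{a}{|\psi|}(z)\,L(z)^{-1/4}\varrho(z,z')\qquad\text{if }u(z)>1 .
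\end{equation}
Here $\varrho=1$ if $u(z')\le1$.

Let $\Sigma$ be the closure of the image of $\hat\psi$. We look for a function on $\R^m$ with value $\Psi$ and gradient $\Gamma$ at the points $\hat\psi$. Let $H$ be the symmetric matrix that satisfies $H\,d\hat\psi=d\Gamma$ and vanishes on pairs of vectors normal to the image. It exists because $\langle\pa_a\Gamma,\pa_c\hat\psi\rangle$ is symmetric, by $d\Psi=\langle\Gamma,d\hat\psi\rangle$. For $u\le1$ we take $H=0$.

By Whitney's extension theorem \cite[Ch.~VI]{St}, the bounded jet $(\Psi,\Gamma,H)$ comes from a function $\Psi_1\in C^{2,\alpha}(\R^m)$ provided the following holds. For all $z,z'$, with $\Delta=\hat\psi(z')-\hat\psi(z)$ and primes denoting values at $z'$,
\begin{equation}\label{Wh}
\frac{|H'-H|}{|\Delta|^{\alpha}}+\frac{|\Gamma'-\Gamma-H\Delta|}{|\Delta|^{1+\alpha}}+\frac{|\Psi'-\Psi-\langle\Gamma,\Delta\rangle-\frac12\langle H\Delta,\Delta\rangle|}{|\Delta|^{2+\alpha}}\les_{A,\Lambda}1 .
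\end{equation}
We check this on three overlapping regions.
\begin{itemize}
\item On $0<u\le1$ the jet is zero.
\item On the compact set $\frac12\le u\le7$, the map $\hat\psi$ is a $C^{2,\alpha}$ embedding. This follows from Lemma \ref{L:base} for $u\le2$, from Lemma \ref{L:emb} for $u>1$, and from the fact that $a=0$ exactly when $u\le1$. Then \eqref{Wh} follows by integrating $d\Psi=\langle\Gamma,d\hat\psi\rangle$ and $d\Gamma=H\,d\hat\psi$ along short curves.
\item On $u\ge5$, let $L$ be the smaller of $L(z)$ and $L(z')$. The three numerators are $\lessapprox L^{-9/10}$ times $\varrho^\alpha$, $\varrho^{1+\alpha}$ and $\varrho^{2+\alpha}$. This follows from the same integration if $\varrho<1$, and is trivial otherwise. By \eqref{sep2}, $|\Delta|\gtrapprox L^{-1/4}\varrho$. Since $\frac{2+\alpha}{4}<\frac34<\frac9{10}$, we obtain \eqref{Wh}.
\end{itemize}
For the remaining pairs, $|\Delta|$ is bounded below. If $u(z)<\frac12$ and $u(z')>1$, this follows from $|\psi_2|/|\psi_1|=u+o(1)$ on $0<u\le2$, and from $a\gtrsim|\psi|$ on $u\ge2$. If $u(z)<5$ and $u(z')>7$, it follows from \eqref{sep2} when $a/|\psi|$ is bounded below at $z$, and otherwise from $\psi_0(z')=0$. So $\Psi_1$ exists.

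It remains to make the extension small in $C^1$. By \eqref{small} and \eqref{sep2}, the quantities $\sup|\Psi|$, $\sup|\Gamma|$ and the Lipschitz constant of $\Psi$ on $\Sigma$ are at most some $\varepsilon'$, with $\varepsilon'\to0$ as $A\to\infty$. Let $\Psi_2$ be the Whitney extension of $\Psi$ of order zero. It is smooth off $\Sigma$, and its Lipschitz norm is $O(\varepsilon')$.

Let $\zeta_\sigma$ be a cutoff equal to $1$ near $\Sigma$ and supported within distance $\sigma$ of it, with $|\nabla\zeta_\sigma|\les\sigma^{-1}$. Put $\tilde\Psi=\zeta_\sigma\Psi_1+(1-\zeta_\sigma)\Psi_2$. For small $\sigma$ we have $|\nabla\Psi_1|\le2\varepsilon'$ and $|\Psi_1-\Psi_2|\les\varepsilon'\sigma$ on the support of $\zeta_\sigma$. Hence $\|\tilde\Psi\|_{C^1}\les\varepsilon'$. Define
\[
F(\xi)=|\xi|^{p+1}\Big(\frac1{p+1}+\tilde\Psi\big(\xi/|\xi|\big)\Big).
\]
For large $A$ this is a defocusing potential of order $p$ that satisfies \eqref{close}. Since $(p+1)\Psi=\langle\hat\psi,\Gamma\rangle$, we have $\nabla F(\hat\psi)=\hat\psi+\Gamma$. Thus $P\psi=\nabla F(\psi)$.

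For $u\ge6$ we have $|\psi|=a\sim a_*$ and $d\psi\cdot d\psi\ge a^2\fg\ge\frac12AS^\circ$ in every chart, and likewise in Minkowski coordinates. This proves Proposition \ref{P:real}. \qed

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{P:stress}(i) with an exponent in $(\beta_p,\beta)$, and then Proposition \ref{P:real}. Translate $t_0$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Propositions \ref{P:stress}(ii) and \ref{P:real} give \eqref{conc}. For a free wave with $C_c^\infty$ data we have $|\pa\phi_L|\les t^{-1/2}$, so the integral in \eqref{conc} is $O(\eta(t))$. By density and conservation of energy, it tends to zero for every free wave of finite energy. Hence $\phi$ does not scatter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The multiplier identities of \cite{WY} use only $F\ge0$ and $\langle\phi,\nabla F(\phi)\rangle=(p+1)F(\phi)$. The remaining estimates use only $F\sim|\phi|^{p+1}$ and $|\nabla^kF|\les|\phi|^{p+1-k}$ for $k\le2$. The one step that requires a real valued function is \cite[Lemma 4.2]{WY}. It can be applied to $|\phi|$, whose derivatives are bounded by those of $\phi$. So Propositions 3.1, 4.2, 4.3 and Corollary 4.1 of \cite{WY} hold for \eqref{eq}. They give the exponent $\frac{p-1}{8}$, the case $p>\frac{11}{3}$, and the scattering statement.

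It remains to treat $2\sqrt5-1<p\le\frac{11}{3}$. Put $\mathsf M(t)=1+\sup_{t'\le t}(1+t')^{1/2}\|\phi(t')\|_{L^\infty}$. Up to its last step, the proof of \cite[Proposition 4.3]{WY} needs only $p(p-1)>8$, which holds here. It gives
\[
\mathsf M(t)\les1+\int_0^t\ln(2+t')\,(1+t')^{\frac{7-3p}{4}}\,\mathsf M(t')^{\frac{p-3}{2}}dt' .
\]
Hence $\mathsf M(t)^{\frac{5-p}{2}}\les(1+t)^{\frac{11-3p}{4}+\epsilon}$ for every $\epsilon>0$. This is the claim, because
\[
\frac12-\frac{11-3p}{2(5-p)}=\frac{p-3}{5-p}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CIP} M.~Cadiot, A.~D. Ionescu and S.~Palasek. Finite-time blow-up for the real-valued defocusing energy-supercritical NLW. arXiv:2610.06678.

\bibitem{CCJ} C.~Callan, S.~Coleman and R.~Jackiw. A new improved energy-momentum tensor. \emph{Ann. Physics}, 59:42--73, 1970.

\bibitem{Dai} W.~Dai. The global behaviors for defocusing wave equations in two dimensional exterior region. arXiv:2301.07935.

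\bibitem{GV} J.~Ginibre and G.~Velo. Conformal invariance and time decay for nonlinear wave equations. I, II. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 47:221--276, 1987.

\bibitem{GP} R.~Glassey and H.~Pecher. Time decay for nonlinear wave equations in two space dimensions. \emph{Manuscripta Math.}, 38:387--400, 1982.

\bibitem{Gu} M.~G\"unther. On the perturbation problem associated to isometric embeddings of Riemannian manifolds. \emph{Ann. Global Anal. Geom.}, 7:69--77, 1989.

\bibitem{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{LSW} L.~Li, R.~Shen and L.~Wei. Energy distribution of solutions to defocusing semi-linear wave equation in two dimensional space. arXiv:2104.13041.

\bibitem{MWY} H.~Mei, D.~Wei and S.~Yang. Sharp pointwise decay for defocusing semilinear waves on Schwarzschild spacetime. arXiv:2612.50348.

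\bibitem{SWZ} F.~Shao, D.~Wei and Z.~Zhang. On blow-up for the supercritical defocusing nonlinear scalar wave equation. arXiv:2610.19757.

\bibitem{St} E.~M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{Tao} T.~Tao. Finite time blowup for a supercritical defocusing nonlinear wave system. \emph{Anal. PDE}, 9:1999--2030, 2016. arXiv:1602.08059.

\bibitem{WY} D.~Wei and S.~Yang. On the global behaviors for defocusing semilinear wave equations in $\mathbb{R}^{1+2}$. arXiv:2003.02399.

\end{thebibliography}

\end{document}
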